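# Replica formulas for the chiral central charge of interacting lattice fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the phases of replica probes of a Chern insulator are stable under interactions. A replica probe is the expectation value, in several copies of a state, of signed permutations applied to three adjacent regions of size $L$. We treat every probe that is positive on tripartite states; without this condition the phase can be altered at a single corner. For two classes of interacting states we show that the phase differs from its free-fermion value by $O(e^{-cL})$. The first class arises from a Chern insulator by a random circuit of finite depth, whose gates need not be small; here the bound holds with probability tending to one. The second consists of weakly interacting ground states. In particular, the conjectured formula for the Rényi modular commutator holds in both classes. This formula was known for free fermions, and it fails for some fine-tuned interacting states.

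## 1. Introduction

Let $\omega$ be a gapped ground state of fermions on $\mathbb Z^2$, and write $\rho_Y$ for its reduced density matrix on a finite set $Y$. Divide a disc of radius $L$ into three sectors $A,B,C$. For positive integers $m,n$, the *Rényi modular commutator* is the phase of
$$J_{m,n}(\omega):=\omega\big(\rho_{AB}^m\,\rho_{BC}^n\big).$$
It was introduced in [14] for $m=n$ and in [6] in general, as a variant of the modular commutator of [8] that can be measured with finitely many copies of the state. These works predict that, as $L\to\infty$,
$$\frac{J_{m,n}(\omega)}{|J_{m,n}(\omega)|}\to\exp\Big(-\frac{\pi i}{12}\,q(m,n)\,c_-\Big),\qquad q(m,n):=\frac m{m+1}+\frac n{n+1}-\frac{m+n}{m+n+1},\tag{1.1}$$
where $c_-$ is the chiral central charge. The quantity $J_{m,n}$ belongs to a family of *replica probes*, obtained by permuting copies of $\omega$ differently in $A$, $B$ and $C$. Another member is the lens-space multi-entropy of [15].

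The free case is well understood. The modular commutator of free fermions was computed in [4]. Gass and Levin [6] proved (1.1) for free fermions, and also for string-net states, where $c_-=0$. A charged version is treated in [17], and the recent paper [12] gives a formula for general replica probes of free fermions.

Much less is known for interacting chiral states. The work [14] offers a field-theoretic derivation and numerical tests. Robustness of the modular commutator itself is studied in [16] in terms of an approximate Markov property. Whether the free-fermion probes remain invariants in the presence of interactions is raised in [12], and the absence of a general proof for such formulas is pointed out in [18]. In fact, (1.1) cannot hold for all gapped states, since there are fine-tuned counterexamples [5, 6]. They resemble the spurious topological entanglement entropy of [19]. Gass and Levin therefore suggest that (1.1) holds for generic states, leaving the meaning of "generic" open. A conjecture for general probes is formulated in [13, Conjecture 1].

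We prove (1.1) for two classes of interacting states in the phase of an arbitrary Chern insulator. Theorem 2.1 is non-perturbative: it covers Haar-random circuits of any finite depth, and any given circuit once its gates are subjected to arbitrarily weak Brownian noise. Theorem 2.2 is deterministic and covers all sufficiently weak finite-range interactions. Neither result assumes translation invariance or a Markov property. Both apply to every probe that satisfies a necessary positivity condition.

The results are stated in Section 2. Section 3 collects replica identities and localisation estimates. Theorem 2.1 is proved in Sections 4 and 5, and Theorem 2.2 in Section 6. In Section 7 we verify the positivity condition for the two probes named above.

We write $f\lesssim g$ if $f$ is bounded by a constant times $g$, and $c$ denotes a positive constant that may change from line to line. These constants may depend on the free Hamiltonian, the probe, the unscaled partition, the range of the interaction, and the depth and range of the circuit. They never depend on $L$ or on the values of the gates. Throughout, $L$ is sufficiently large.

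## 2. Results

### 2.1. Notation for the state, the partition and the probes

Let $h$ be a bounded self-adjoint operator of finite range on $\mathcal H=\ell^2(\mathbb Z^2;\mathbb C^{n_0})$ with $0\notin\operatorname{spec}h$. Set $P:=1_{(-\infty,0)}(h)$ and $Q:=1-P$. Let $\mathfrak A$ be the CAR algebra over $\mathcal H$. The free ground state $\omega_0$ is the gauge-invariant quasi-free state with $\omega_0(a^*(f)a(f'))=\langle f',Pf\rangle$.

Let $\Sigma\subset\mathbb R^2$ be a plane copy of the edge graph of a tetrahedron. We assume that its edges are piecewise $C^1$, and that any two pieces with a common endpoint meet at a non-zero angle. Its complement has three bounded components $A,B,C$ and an unbounded one $D$. We scale the picture by $L$ and keep the same letters. Lattice points on $\Sigma$ are assigned to any adjacent region. If $d_\Sigma$ denotes the path metric of $\Sigma$, then
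$$d_\Sigma(x,y)\lesssim|x-y|\quad(x,y\in\Sigma),\qquad \max_{X\in\{A,B,C,D\}}\operatorname{dist}(x,X)\gtrsim L+|x|\quad(x\in\mathbb R^2).\tag{2.1}$$
The set of the four vertices is denoted by $\Xi$.

Fix a number $R$ of replicas, and let $\mathfrak A_R$ be the CAR algebra over $\mathcal H\otimes\mathbb C^R$. We write $E^{(j)}$ for the $j$-th copy of $E\in\mathfrak A$, and $\omega^R$ for the graded product of $R$ copies of an even state $\omega$. A *configuration* is a map $g$ from $\mathbb Z^2$ to the signed permutation matrices of size $R$. It defines an automorphism $\operatorname{Ad}_g:a^*(f)\mapsto a^*(gf)$. If $g=1$ outside a finite set, this automorphism is implemented by the second quantisation $\Gamma(g)\in\mathfrak A_R$, and we put
$$Z_g(\omega):=\omega^R(\Gamma(g)).$$
A *probe* consists of signed permutation matrices $g_A,g_B,g_C$ and $g_D:=1$. Let $g_L$ be the configuration equal to $g_X$ on each region $X$, and abbreviate $Z_L:=Z_{g_L}$.

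Consider a triple $(g_1,g_2,g_3)$ of signed permutation matrices. Let $\mathcal K=\mathcal K_1\oplus\mathcal K_2\oplus\mathcal K_3$ be finite-dimensional, let $\psi\in\bigwedge\mathcal K$ be an even unit vector, and put $\psi^R:=\psi^{(1)}\wedge\dots\wedge\psi^{(R)}$. We call the triple *positive* if, for all such $\mathcal K$ and $\psi$,
$$\Big\langle\psi^R,\ \Gamma\Big(\bigoplus_{i=1}^3 1_{\mathcal K_i}\otimes g_i\Big)\psi^R\Big\rangle>0.\tag{2.2}$$
The vector $\psi^R$ is fixed by constant signed permutations $u,w$, so positivity is invariant under $g_i\mapsto ug_iw$. A probe is *positive* if all four triples contained in $(g_A,g_B,g_C,g_D)$ are positive.

This condition is necessary for the phase of $Z_L$ to be universal. Indeed, stacking the finite system $\psi$ at a vertex of $\Sigma$ multiplies $Z_L$ by the left-hand side of (2.2).

We shall estimate
$$\Delta_L(\omega):=\arg\frac{Z_L(\omega)}{Z_L(\omega_0)}\in(-\pi,\pi].$$
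A bound on $\Delta_L(\omega)$ includes the assertion that the numerator and the denominator are non-zero.

### 2.2. Main results

A *circuit* $U$ of depth $d$ and range $r_0$ is a product of $d$ layers. Each layer consists of even unitaries, the *gates*, with disjoint supports of diameter at most $r_0$. The state $\omega_U(E):=\omega_0(U^*EU)$ is a gapped ground state of an interacting finite-range Hamiltonian, and it lies in the phase of $\omega_0$.

We call a circuit *noisy* if the supports are fixed, the gates are independent, and the law of each gate has a density with respect to Haar measure on the even unitaries of its support. The densities are required to lie between two fixed positive constants.

**Theorem 2.1.** *Let the probe be positive and let $U$ be a noisy circuit of any depth and range. Then there is $c>0$ such that*
$$\lim_{L\to\infty}\mathbb P\big(|\Delta_L(\omega_U)|\le e^{-cL}\big)=1 .$$

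For the second theorem, let $V_x\in\mathfrak A$, $x\in\mathbb Z^2$, be even, self-adjoint and supported within distance $r_0$ of $x$, with $\|V_x\|\le\lambda$. In the GNS representation of $\omega_0$, let $\Omega$ be the cyclic vector and $H_0\ge0$ the second quantisation of $h$, normalised by $H_0\Omega=0$. For finite $\Lambda\subset\mathbb Z^2$ put $H_\Lambda:=H_0+\sum_{x\in\Lambda}V_x$, and let $\omega_{\beta,\Lambda}$ be the state defined by the vector $e^{-\beta H_\Lambda}\Omega$. For small $\lambda$, the limit $\beta\to\infty$, $\Lambda\uparrow\mathbb Z^2$ gives the usual interacting ground state of convergent perturbation theory; see [2] for the persistence of the gap.

**Theorem 2.2.** *Let the probe be positive. There are $\lambda_0,c>0$ such that, for $\lambda\le\lambda_0$,*
$$|\Delta_L(\omega_{\beta,\Lambda})|\lesssim e^{-cL},$$
*uniformly in $\beta$ and $\Lambda$. The same bound holds for every weak-$*$ limit point of these states.*

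**Remark 2.3.**

1. Haar-distributed gates form a noisy circuit. So does any deterministic circuit in which each gate is multiplied by an independent Brownian motion on its unitary group, run for a fixed and arbitrarily short time.
2. Our proof uses that the noise has full support. It does not cover generic *periodic* circuits, and it gives no useful rate for the convergence of the probability.
3. We make no claim about phases with anyons or about the limit $m,n\to0$.

### 2.3. Two families of probes

Label the replicas $0,\dots,R-1$. Let $\tau_j$ be the signed transposition $e_0\mapsto e_j$, $e_j\mapsto-e_0$. For $R=m+n+1$ define
$$g_A=\alpha:=\tau_1\cdots\tau_m,\qquad g_C=\alpha':=\tau_{m+1}\cdots\tau_{m+n},\qquad g_B=\alpha\alpha'.\tag{2.3}$$
For $R=2r$, let $\sigma$ be a signed $r$-cycle of determinant one, and define
$$g_A=\begin{pmatrix}\sigma&0\\0&\sigma^{-1}\end{pmatrix},\quad g_B=N(1),\quad g_C=N(\sigma),\qquad\text{where } N(s):=\begin{pmatrix}0&s\\-s^{-1}&0\end{pmatrix}.\tag{2.4}$$
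This is a fermionic lift of the lens-space permutations of [14, 15].

**Proposition 2.4.** *The probes (2.3) and (2.4) are positive. For (2.3) one has $Z_L(\omega)=J_{m,n}(\omega)$ for every even state $\omega$.*

Let $A,B,C$ be three sectors of a disc, and let $\chi_A,\chi_B$ be the indicator functions of the corresponding infinite sectors. The Chern number of $P$ is $\nu:=4\pi i\operatorname{tr}[P\chi_AP,P\chi_BP]$, see [9, 6], and $c_-=\nu$ in the phase of $\omega_0$. The result of [6, Section III] is that, for positive integers $m,n$, the formula
$$\frac{J_{m,n}(\omega)}{|J_{m,n}(\omega)|}=\exp\Big(-\frac{\pi i}{12}\,q(m,n)\,\nu\Big)+O(e^{-cL})\tag{2.5}$$
holds for $\omega=\omega_0$. Combined with our theorems, this yields the following.

**Corollary 2.5.** *Formula (2.5) holds for the states of Theorem 2.2. It holds with probability tending to one for the states of Theorem 2.1.*

In the same way, the lens-space phase of these states equals its free value. For free values of lens-space probes see [12].

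### 2.4. Strategy of the proofs

Near any point, $g_L$ agrees with a configuration that takes only three values. For such a configuration, positivity of the probe gives $Z_g(\omega)>0$ for every even state. Interactions can therefore shift the phase only by correlating different corners along the edges of $\Sigma$. Comparison with edge and corner models, with errors that are summable around the vertices, is a standard tool for Szegő-type asymptotics [3, 11]. We use it in the form of Proposition 3.4.

For weak interactions, a convergent expansion shows that correlations between corners are exponentially small. For circuits there is no small parameter. Moreover, $Z_L$ is itself exponentially small, so every error has to be controlled relative to it. We obtain this control from Hölder's inequality on the edges, and from the fact that a polynomial in the gates near the vertices is rarely much smaller than its maximum. A noisy circuit has, on each edge, a number of order $L$ of short windows in which it is close to the identity. Inclusion–exclusion over these windows then separates the corners up to an exponentially small relative error.

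## 3. Replica identities and localisation estimates

### 3.1. Contraction of replicas

Write $\Gamma_Y(\sigma)$ for the second quantisation of the configuration equal to $\sigma$ on the finite set $Y$ and to $1$ elsewhere. For an even state $\omega$, let $\mathbb E_j$ be the partial expectation that evaluates $\omega$ on replica $j$. It is a bimodule map over the algebra of the other replicas.

**Lemma 3.1.** *One has $\mathbb E_j\Gamma_Y(\tau_j^{\pm1})=\rho_Y^{(0)}$. If the signed permutation $\sigma$ has no eigenvalue $-1$ and its cycles have lengths $k_1,k_2,\dots$, then*
$$\omega^R(\Gamma_Y(\sigma))=\prod_i\operatorname{tr}\rho_Y^{k_i}.\tag{3.1}$$

*Proof.* In the occupation basis of replicas $0$ and $j$,
$$\Gamma_Y(\tau_j)|I,J\rangle=(-1)^{|J|+|I||J|}|J,I\rangle .$$
Since $\rho_Y$ is even, only terms with $|I|\equiv|J|$ modulo $2$ contribute to $\mathbb E_j$, and for these the sign is $+1$. This gives the first claim for $\tau_j$. Taking adjoints gives it for $\tau_j^{-1}$.

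A signed $k$-cycle without the eigenvalue $-1$ has determinant one. It is therefore conjugate, by a signed permutation, to $\tau_1\cdots\tau_{k-1}$. Contracting the replicas one at a time proves (3.1). ∎

Let $\gamma_p$ be the standard Majorana generators of $\mathfrak A_R$. They are anticommuting self-adjoint unitaries, each attached to one site and one replica. For a finite sequence $I$ of indices, $\gamma_I$ denotes the ordered product. Note that $\operatorname{Ad}_g$ permutes the $\gamma_p$ up to sign.

**Lemma 3.2.** *Suppose that $\sigma$ has no eigenvalue $-1$. Then, for every even state $\omega$ and all $I,J$,*
$$\big|\omega^R(\gamma_I\,\Gamma_Y(\sigma)\,\gamma_J)\big|\le\omega^R(\Gamma_Y(\sigma)).$$

*Proof.* Restrict $\omega$ to a finite set containing all the sites involved, and purify it by an even vector $\psi$. Regard $\psi$ as a matrix $\Psi$ between the Fock space of $Y$ and that of the remaining modes.

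Up to sign, $\gamma_J\psi^R$ and $\gamma_I^*\psi^R$ are products of $R$ vectors of definite parity, each obtained from $\psi$ by applying Majorana operators. A Majorana operator is a tensor product of unitaries on the two Fock spaces. Hence the matrices $\Psi_j,\Psi_j'$ of these vectors have the same singular values as $\Psi$.

The scalar product factorises, up to sign, over the cycles of $\sigma$. In the occupation basis, a cycle of length $k$ contributes the cyclic sum that defines the trace of an alternating product of $k$ matrices $\Psi_j$ and $k$ matrices $\Psi_j'^*$. Each term carries a sign that depends only on the parities of the basis vectors. All these parities are determined by one of them, because each matrix has definite parity. The signs thus amount to inserting $\pm1$, or $\pm$ the parity operator, into the trace.

By Hölder's inequality, the contribution of the cycle has modulus at most $\|\Psi\|_{2k}^{2k}=\operatorname{tr}\rho_Y^k$. Now apply (3.1). ∎

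### 3.2. Consequences of positivity

From now on the probe is positive. We call a configuration *reduced* if it is constant on each of the four regions and its values lie in one of the four triples of the probe. If $u$ is its value on $D$, we define $Z_g:=Z_{u^{-1}g}$. Purifying the restriction of $\omega$ to $A\cup B\cup C$, and assigning the extra modes to the party that carries $u$, we get from (2.2)
$$Z_g(\omega)>0\qquad\text{for every reduced }g\text{ and every even state }\omega.\tag{3.2}$$

**Lemma 3.3.** *For a positive triple there is a matrix $b$ with $\operatorname{Re}(bg_i)\ge1$ for $i=1,2,3$. In particular, no $g_i^{-1}g_j$ has the eigenvalue $-1$.*

*Proof.* Suppose there is no such $b$. Then the real subspace $\{(\operatorname{Re}bg_i)_{i=1}^3\}$ misses the open cone of positive definite triples. By separation there are matrices $\varrho_i\ge0$, not all zero, with $\sum_ig_i\varrho_i=0$.

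Put $\varrho:=\sum_i\varrho_i$ and $y_i:=\varrho^{-1/2}\varrho_i\varrho^{-1/2}$ on $\operatorname{ran}\varrho$. Then $\sum_iy_i=1$ and $\sum_ig_i\varrho^{1/2}y_i=0$. With $x_i:=y_i^T$, this says that $\sum_ix_i\otimes g_i$ is singular. Replacing $x_i$ by $x_i\oplus x_i$, we may assume that the $x_i$ act in even dimension.

Let $\psi$ be the Slater determinant of the range of the isometry $\xi\mapsto(x_i^{1/2}\xi)_{i=1}^3$. The left-hand side of (2.2) is then $\det\sum_ix_i\otimes g_i=0$, a contradiction.

Finally, $(g_i+g_j)\xi=0$ is impossible for $\xi\ne0$ because $\operatorname{Re}b(g_i+g_j)\ge2$. ∎

### 3.3. Localisation estimates

The Combes–Thomas estimate [1] and Cauchy's formula give
$$|P(x,y)|\lesssim e^{-c|x-y|},\qquad|e^{-t|h|}(x,y)|\lesssim e^{-c(t+|x-y|)}\quad(t\ge0).\tag{3.3}$$
We write $P$ also for $P\otimes1$. For a configuration $g$, define
$$T_g:=Q+PgP,\qquad F_g:=T_g^{-1}Pg .$$

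**Proposition 3.4.** *Let each of $g,g'$ be either $g_L$ or a reduced configuration, and let $Y:=\{x:g(x)\ne g'(x)\}$. Then $T_g$ is invertible, and*
$$|F_g(x,y)|\lesssim e^{-c|x-y|},\qquad|(F_g-F_{g'})(x,y)|\lesssim e^{-c(|x-y|+\operatorname{dist}(x,Y))}.\tag{3.4}$$

*Proof.* If $g$ is reduced, Lemma 3.3 gives $\operatorname{Re}(bT_g)\ge1$ on $\operatorname{ran}P$. Hence $\|T_g^{-1}\|\lesssim1$.

Let $g=g_L$. By (2.1) there are four functions $\theta_X$ with $\sum_X\theta_X^2=1$ and Lipschitz constants $\lesssim1/L$, such that $\theta_X$ is supported at distance $\gtrsim L$ from $X$. Let $g^X$ be a reduced configuration that agrees with $g_L$ outside $X$. By (3.3),
$$\|\theta_XT_g-T_{g^X}\theta_X\|\lesssim1/L .$$
Therefore $\|T_g\xi\|^2=\sum_X\|\theta_XT_g\xi\|^2\gtrsim\|\xi\|^2$. Since $T_g-1$ has finite rank, again $\|T_g^{-1}\|\lesssim1$.

For small $\mu\in\mathbb R^2$, (3.3) gives $\|e^{\mu\cdot x}T_ge^{-\mu\cdot x}-T_g\|\lesssim|\mu|$. So the kernel of $T_g^{-1}$ decays exponentially, which proves the first bound. The definition of $F_g$ implies
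$$QF_g=0,\qquad F_gP=P,\qquad Pg(1-F_g)=0,\qquad F_gg^{-1}Q=0.\tag{3.5}$$
Hence $F_g-F_{g'}=T_g^{-1}P(g-g')(1-F_{g'})$, and the second bound follows. ∎

Let $g$ be as in the proposition, with $g=1$ on $D$. Then $Z_g(\omega_0)=\det T_g\ne0$, and we may define
$$\varphi_g(E):=\frac{\omega_0^R(\Gamma(g)E)}{Z_g(\omega_0)},\qquad E\in\mathfrak A_R .$$
For a finitely supported matrix $W$ one has
$$\varphi_g(\Gamma(1+W))=\frac{\det(T_g+PgWP)}{\det T_g}=\det(1+F_gW).$$
Comparing coefficients shows that the gauge-invariant functional $\varphi_g$ obeys Wick's rule, with $\varphi_g(a^*(f)a(f'))=\langle f',F_gf\rangle$. It need not be positive.

We have $F_{ug}=F_g$ for constant $u$. For a reduced $g$ with value $u$ on $D$, we may therefore consistently put $\varphi_g:=\varphi_{u^{-1}g}$.

## 4. Proof of Theorem 2.1: a priori bounds along the edges

### 4.1. Restriction to the cuts

For an even $E\in\mathfrak A$ write $\mathbf E:=\prod_jE^{(j)}$. This operator is invariant under constant signed permutations of the replicas.

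Let $S$ be the set of sites within distance $dr_0$ of $\Sigma$. Consider a gate that is not supported in $S$. Deleting it replaces $U$ by $EU$, where $E$ is an even unitary supported in a single region. Since $\mathbf E$ commutes with $\Gamma(g_L)$, the deletion does not change $Z_L(\omega_U)$. We may thus assume that all gates are supported in $S$. Define
$$O(U):=\operatorname{Ad}_{g_L}^{-1}(\mathbf U^*)\,\mathbf U,\qquad\zeta(U):=\varphi_{g_L}(O(U))=\frac{Z_L(\omega_U)}{Z_L(\omega_0)} .$$

The map $U\mapsto O(U)$ is multiplicative on circuits with disjoint supports, and
$$O(UE)=\operatorname{Ad}_{g_L}^{-1}(\mathbf E^*)\,O(U)\,\mathbf E.\tag{4.1}$$
If a reduced configuration $g$ agrees with $g_L$ on the support of $U$, then (3.2) gives
$$\varphi_g(O(U))=Z_g(\omega_U)/Z_g(\omega_0)>0.\tag{4.2}$$

### 4.2. Perturbation of quasi-free functionals

All Majorana indices now range over the sites of $S$. A complex antisymmetric matrix $G$ defines a functional $\varphi^G$ by $\varphi^G(\gamma_I)=\operatorname{Pf}(G_{pq})_{p,q\in I}$ for sequences $I$ of distinct indices. If $G$ is block diagonal, $\varphi^G$ factorises accordingly. We have $\varphi_g=\varphi^{G_g}$ for a matrix $G_g$ that inherits the bounds (3.4).

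Fix $K\ge1$ such that, for every circuit of depth $d$ and range $r_0$, each $\mathbf U\gamma_p\mathbf U^*$ is a sum of at most $K$ Majorana monomials with coefficients of modulus at most one. This is possible because these are unitaries supported on boundedly many sites. For $E=\sum_IE_I\gamma_I$, expanded in the monomial basis, set
$$\|E\|_K:=\sum_I|E_I|K^{|I|},\qquad[E]_G:=\sup_{I,J}K^{-|I|-|J|}\,|\varphi^G(\gamma_IE\gamma_J)| .$$
The norm $\|\cdot\|_K$ is submultiplicative, and
$$[E'OE]_G\le\|E'\|_K\|E\|_K\,[O]_G.\tag{4.3}$$
For an antisymmetric matrix $H$ put $|H|_1:=\sum_{p<q}|H_{pq}|$.

**Lemma 4.1.** *For even $O$,*
$$[O]_{G+H}\le e^{K^2|H|_1}[O]_G,\qquad|\varphi^{G+H}(O)-\varphi^G(O)|\le\big(e^{K^2|H|_1}-1\big)[O]_G .$$

*Proof.* For $E$ of parity $\pm$, put $\partial_pE:=\frac12(\gamma_pE\mp E\gamma_p)$. This operation removes $\gamma_p$ from a monomial, with the appropriate sign, and annihilates monomials that do not contain it. The expansion of the Pfaffian of a sum reads
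$$\varphi^{G+H}=\varphi^G\circ\exp\Big(\sum_{p<q}H_{pq}\partial_q\partial_p\Big).$$
Each $\partial_p$ turns $\gamma_IO\gamma_J$ into the average of two signed terms of the same form with one more generator. The term of order $k$ in the exponential, applied to $\gamma_IO\gamma_J$, therefore contributes at most $K^{|I|+|J|}(K^2|H|_1)^k[O]_G/k!$. ∎

### 4.3. Upper and lower bounds

Let $\operatorname{pr}:S\to\Sigma$ assign to each site a nearest point of $\Sigma$. Let $S_0$ be the set of sites whose projection lies within path distance $\ell_0$ of $\Xi$; the constant $\ell_0$ is chosen below. For each edge $e$, put $S_e:=\operatorname{pr}^{-1}(e)\setminus S_0$.

Let $U^\circ$ be the circuit obtained from $U$ by deleting all gates that meet $S_0$. For large $\ell_0$ it is a product $\prod_eU_e$, with $U_e$ supported in $S_e$.

For each edge $e$, choose a two-valued reduced configuration $g^e$ that agrees with $g_L$ on the two regions adjacent to $e$. By (2.1), a site $x\in S_e$ has distance $\gtrsim\operatorname{dist}(x,\Xi)$ from the other two regions if $\ell_0$ is large. In view of (4.2),
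$$\mathcal N(U):=\prod_e\varphi_{g^e}(O(U_e))>0 .$$
This number does not depend on the gates that meet $S_0$. We abbreviate $G:=G_{g_L}$.

**Proposition 4.2.** *There is $\ell_0$ such that, for all circuits $U$,*
$$[O(U)]_G\lesssim\mathcal N(U),\qquad|\zeta(U^\circ)|\ge\tfrac12\mathcal N(U).$$

*Proof.* After multiplication by a constant, $g^e$ equals some $\sigma$ on a finite set $Y$ and $1$ elsewhere. By Lemma 3.3, $\sigma$ has no eigenvalue $-1$. Commute $\gamma_I$ through $\Gamma_Y(\sigma)$, which turns it into $\pm\gamma_{I'}$ with $|I'|=|I|$. This gives
$$Z_{g^e}(\omega_0)\,\varphi_{g^e}(\gamma_IO(U_e)\gamma_J)=\pm\,\omega_{U_e}^R\Big((\mathbf U_e\gamma_{I'}\mathbf U_e^*)\,\Gamma_Y(\sigma)\,(\mathbf U_e\gamma_J\mathbf U_e^*)\Big).$$
Expand the two outer factors into monomials and apply Lemma 3.2. We obtain
$$|\varphi_{g^e}(\gamma_IO(U_e)\gamma_J)|\le K^{|I|+|J|}\,\varphi_{g^e}(O(U_e)).$$

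Let $G^\star$ be the block diagonal matrix equal to $G_{g^e}$ on each $S_e$ and to $0$ on $S_0$. By factorisation,
$$\varphi^{G^\star}(O(U^\circ))=\mathcal N(U),\qquad[O(U^\circ)]_{G^\star}\le\mathcal N(U).\tag{4.4}$$

Next consider an entry of $G-G^\star$ between sites $x,y\notin S_0$. It is $\lesssim e^{-c(|x-y|+\operatorname{dist}(x,\Xi))}$. For sites in the same $S_e$, this is the second bound in (3.4). For sites in different sets $S_e$, it follows from the first bound and (2.1), because every path between their projections passes through a vertex.

Consequently the entries outside $S_0$ contribute $\lesssim e^{-c\ell_0}$ to $|G-G^\star|_1$, with constants independent of $\ell_0$. Only these entries affect $\zeta(U^\circ)$. So Lemma 4.1 and (4.4) give the lower bound once $\ell_0$ is large. We now fix $\ell_0$.

The entries that involve $S_0$ have a bounded sum, so $|G-G^\star|_1\lesssim1$. By Lemma 4.1, $[O(U^\circ)]_G\lesssim\mathcal N(U)$. Finally, $U=U^\circ E$ with an even unitary $E$ supported on boundedly many sites of $S$. The upper bound follows from (4.1) and (4.3). ∎

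**Corollary 4.3.** *For a noisy circuit, $\mathbb P\big(|\zeta(U)|<\delta\mathcal N(U)\big)\to0$ as $\delta\to0$, uniformly in $L$.*

*Proof.* Condition on the gates that do not meet $S_0$. The remaining gates are bounded in number. They range over a compact connected Lie group, for which there are only finitely many possibilities. On this group $\zeta/\mathcal N$ is a polynomial of bounded degree in the matrix entries and their conjugates. Its modulus at the identity is at least $1/2$, by Proposition 4.2.

In a finite-dimensional space of real-analytic functions on such a group, the Haar measure of $\{|f|\le\delta\|f\|_\infty\}$ tends to zero with $\delta$, uniformly in $f\ne0$. Otherwise compactness would produce a non-zero analytic function that vanishes on a set of positive measure. The upper bound on the densities completes the proof. ∎

## 5. Proof of Theorem 2.1: separation of the corners

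### 5.1. Quiet windows

An *$\ell$-window* is a closed arc $w$ of length $\ell$ in the middle third of an edge. It is *$\eta$-quiet* if every gate $u$ that meets $\operatorname{pr}^{-1}(w)$ satisfies $\|u-1\|\le\eta$.

**Proposition 5.1.** *For every $\epsilon\in(0,1)$ there are $\ell,\eta>0$ with the following property. Suppose that each edge contains $M\ge1$ $\eta$-quiet $\ell$-windows at mutual path distance at least $\ell$. Then*
$$|\operatorname{Im}\zeta(U)|\lesssim\big(\epsilon^M+(8e)^Me^{-cL}\big)\mathcal N(U),\qquad-\operatorname{Re}\zeta(U)\lesssim(\epsilon+e^{-cL})\,\mathcal N(U).$$
*The constants do not depend on $\epsilon$ or $M$, and $\ell$ may be taken arbitrarily large.*

*Proof.* Denote the windows on the edge $e$ by $w_{e,1},\dots,w_{e,M}$, and call $i$ the *index* of $w_{e,i}$. Put $\varrho:=1+4e/\epsilon$, where $e$ is Euler's number. We introduce one complex parameter $s_i$, $|s_i|\le\varrho$, for each index.

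*Step 1: interpolation of the two-point function.* For each unordered pair $x,y\in S$, fix a shortest path in $\Sigma$ between $\operatorname{pr}x$ and $\operatorname{pr}y$. Let $n_i(x,y)$ be the number of windows of index $i$ that it contains entirely. Define $G(s)$ by multiplying the entries of $G$ between $x$ and $y$ by $\prod_is_i^{n_i(x,y)}$.

This factor has modulus at most $\varrho^{d_\Sigma(\operatorname{pr}x,\operatorname{pr}y)/\ell}$. For large $\ell$, the entries of $G(s)$ are thus still $\lesssim e^{-c|x-y|}$. By (2.1), the sum of these bounds over the pairs whose path contains a given window is $\lesssim e^{-c\ell}$. Entries whose path contains no window are unchanged. Hence, for large $\ell$,
$$K^2\,|G(s)-G|_1\le M.\tag{5.1}$$

*Step 2: interpolation of the circuit.* Deleting the gates that meet the windows of index $i$ replaces $U$ by $UE_i$. The unitary $E_i$ is supported in the backward light cone of these gates and depends only on the gates in that cone. For large $\ell$, the cones belonging to different indices are disjoint. So deleting the gates for all indices in a set $\mathcal I$ yields the circuit $U^{\mathcal I}=U\prod_{i\in\mathcal I}E_i$.

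Each $E_i$ is supported on $\lesssim\ell$ sites and satisfies $\|E_i-1\|\lesssim\ell\eta$. Having fixed $\ell$, we can choose $\eta$ so small that the operators
$$X_i(s_i):=s_i+(1-s_i)\mathbf E_i,\qquad X_i'(s_i):=s_i+(1-s_i)\operatorname{Ad}_{g_L}^{-1}(\mathbf E_i^*)$$
have $\|\cdot\|_K$-norm at most $2$ for $|s_i|\le\varrho$. Set
$$O(s):=\prod_iX_i'(s_i)\;O(U)\;\prod_iX_i(s_i),\qquad\Phi(s):=\varphi^{G(s)}(O(s)).$$
Then $\Phi$ is a polynomial with $\Phi(1,\dots,1)=\zeta(U)$. By (4.3), (5.1), Lemma 4.1 and Proposition 4.2,
$$|\Phi(s)|\le[O(s)]_{G(s)}\lesssim(4e)^M\mathcal N(U).\tag{5.2}$$

*Step 3: inclusion–exclusion.* Cauchy's estimate on polydiscs of radius $\varrho-1$ gives
$$\Big|\sum_{s\in\{0,1\}^M}(-1)^{s_1+\dots+s_M}\Phi(s)\Big|=\Big|\int_{[0,1]^M}\partial_{s_1}\cdots\partial_{s_M}\Phi\,ds\Big|\lesssim\epsilon^M\mathcal N(U).\tag{5.3}$$

*Step 4: positivity of the remaining terms.* Let $s\in\{0,1\}^M$, and suppose that $\mathcal I:=\{i:s_i=0\}$ is not empty. By (4.1), $O(s)=O(U^{\mathcal I})$.

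Remove from $\Sigma$ the windows with index in $\mathcal I$. Every edge is now cut, so each remaining component $\Theta$ is either a star around one vertex or an arc in the middle third of an edge. Correspondingly $U^{\mathcal I}=\prod_\Theta U_\Theta$, with $U_\Theta$ supported in $\operatorname{pr}^{-1}\Theta$.

Each $\Theta$ lies at distance $\gtrsim L$ from at least one of the four regions. Let $g^\Theta$ be a reduced configuration that agrees with $g_L$ outside that region. Let $\tilde G$ be block diagonal, equal to $G_{g^\Theta}$ on each $\operatorname{pr}^{-1}\Theta$. By (4.2),
$$\varphi^{\tilde G}(O(s))=\prod_\Theta\varphi_{g^\Theta}(O(U_\Theta))>0 .$$

We compare $\tilde G$ with $G(s)$ on the union of the sets $\operatorname{pr}^{-1}\Theta$. Entries of $G(s)$ between different components vanish. Within one component, $G(s)$ agrees with $G$ unless the chosen path leaves the component, which forces $|x-y|\gtrsim L$. By (3.4), the two matrices therefore differ by $\lesssim e^{-cL}$ in $|\cdot|_1$.

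Lemma 4.1 and (5.2) show that $\Phi(s)$ lies within distance $\lesssim(4e)^Me^{-cL}\mathcal N(U)$ of a positive number.

Taking imaginary parts in (5.3) now proves the first claim. For the second, use only one window on each edge. Then (5.3) reads $|\zeta(U)-\Phi(0)|\lesssim\epsilon\mathcal N(U)$, and Step 4 applies to $\Phi(0)$. ∎

### 5.2. Conclusion of the proof

Fix $\ell$ and $\eta$, with $\ell$ large. Each edge contains $\gtrsim L/\ell$ windows at mutual distance at least $\ell$, and these meet disjoint sets of gates. By the lower bound on the densities, they are $\eta$-quiet independently, each with probability at least some $p(\ell,\eta)>0$. Hence there is $\kappa>0$ such that, with probability tending to one, each edge contains at least $\kappa L$ quiet windows.

Apply Proposition 5.1 with $\epsilon=1/2$ and $M=\lfloor\kappa L\rfloor$, decreasing $\kappa$ if necessary. We get a constant $c'>0$ such that, with probability tending to one,
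$$|\operatorname{Im}\zeta(U)|\le e^{-2c'L}\mathcal N(U).$$
Given $\delta>0$, apply the proposition again with $\epsilon$ a small multiple of $\delta$. With probability tending to one,
$$\operatorname{Re}\zeta(U)\ge-\tfrac14\delta\,\mathcal N(U).$$

Suppose that both events occur and that $|\zeta(U)|\ge\delta\mathcal N(U)$. For large $L$ it follows that $\operatorname{Re}\zeta(U)\ge\frac12\delta\mathcal N(U)$, and so $|\arg\zeta(U)|\le e^{-c'L}$. Since $c'$ does not depend on $\delta$, Corollary 4.3 finishes the proof. ∎

## 6. Proof of Theorem 2.2

### 6.1. The expansion

In this section $g$ is either $g_L$ or reduced. We write $z=(x,t)\in\Lambda\times[-\beta,\beta]$, and $\int dz$ stands for summation over $x$ and integration over $t$. Let $\mathcal V_z$ be the Grassmann polynomial, in fields at time $t$, given by the normal-ordered form of $\sum_jV_x^{(j)}$. It has boundedly many monomials, with coefficients $\lesssim\lambda$.

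Assume first that $g=1$ on $D$. Expand the two factors $e^{-\beta H_\Lambda}$ in Dyson series, which produces the fields $a(e^{-th}f)$ and $a^*(e^{th}f)$. Move $\Gamma(g)$ to the left of the fields with $t>0$, and apply Wick's rule for $\varphi_g$. The result is
$$\|e^{-\beta H_\Lambda}\Omega\|^{2R}\,\frac{Z_g(\omega_{\beta,\Lambda})}{Z_g(\omega_0)}=\sum_{k\ge0}\frac{(-1)^k}{k!}\int dz_1\cdots dz_k\;\mathcal E_{\mathcal C_g}(\mathcal V_{z_1}\cdots\mathcal V_{z_k}).\tag{6.1}$$
Here $\mathcal E_{\mathcal C_g}$ is the Gaussian Grassmann expectation with covariance
$$\mathcal C_g(t,s)=e^{-th}\,g_t\,(1_{t>s}-F_g)\,g_s^{-1}\,e^{sh},\qquad g_t:=\begin{cases}g,&t>0,\\1,&t<0.\end{cases}$$
We use this formula for all reduced $g$ as well. For constant $u$ one has $\mathcal C_{ug}(t,s)=u_t\,\mathcal C_g(t,s)\,u_s^{-1}$, and $\mathcal V_z$ is invariant under $u$. So the expectations in (6.1) are unchanged by $g\mapsto ug$, and (6.1) holds for every reduced $g$.

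For $g=1$ the covariance is
$$\mathcal C_1(t,s)=(1_{t>s}Q-1_{t\le s}P)\,e^{-|t-s||h|}.$$
The operator $M_g(t,s):=g_t(1_{t>s}-F_g)g_s^{-1}-(1_{t>s}-P)$ depends on $t,s$ only through their signs. By (3.5), it satisfies

- $PM_g=0$ for $t>0$, and $QM_g=0$ for $t<0$;
- $M_gQ=0$ for $s>0$, and $M_gP=0$ for $s<0$.

Therefore
$$\mathcal C_g(t,s)-\mathcal C_1(t,s)=e^{-|t||h|}\,M_g(t,s)\,e^{-|s||h|}.\tag{6.2}$$

We say that a kernel has *Gram constant* $K_0$ if its entries are scalar products $\langle v_z,w_{z'}\rangle$ of vectors of norm at most $K_0$. The kernel (6.2) has a bounded Gram constant in the direct sum of two copies of $\mathcal H\otimes\mathbb C^R$, labelled by $\pm$. Indeed, suppressing internal indices, place $e^{-|t||h|}\delta_x$ in the copy given by the sign of $t$ to obtain $v_{(x,t)}$, and take
$$w_{(y,s)}:=\big(M_g(\pm1,s)\,e^{-|s||h|}\delta_y\big)_\pm .$$
Moreover, (3.3) and (3.4) give $|\mathcal C_g(z,z')|\lesssim e^{-c|z-z'|}$.

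We need two standard results.

*Tree formula* [7, Appendix A3]. For even monomials $X_1,\dots,X_k$, the truncated expectation $\mathcal E^T_{\mathcal C}(X_1;\dots;X_k)$ is a signed sum over the ways of contracting $k-1$ pairs of fields so that the $X_i$ are joined into a tree. Each term is the product of the $k-1$ covariances, times an average of determinants $\det(\langle p_a,p'_b\rangle\mathcal C_{ab})$ in the remaining fields. Here $p_a,p_b'$ are unit vectors.

*Determinant bound* [10, Theorem 1.3]. Let $\mathcal C=\mathcal C^0+1_{t>s}\mathcal C^++1_{t\le s}\mathcal C^-$, where the three kernels have Gram constants $K_0,K_+,K_-$. Then such a determinant of size $j$ has modulus at most $(K_0+K_++K_-)^{2j}$.

The kernels $Qe^{-|t-s||h|}$ and $Pe^{-|t-s||h|}$ are positive semidefinite with diagonal at most one, so they have Gram constant $1$.

**Lemma 6.1.** *Let $\mathcal D\subset\Lambda\times[-\beta,\beta]$. On the fields occurring in $\mathcal V_z$, $z\in\mathcal D$, suppose that $\mathcal C-\mathcal C_1$ has Gram constant $K_0$ and that $|\mathcal C(z,z')|\le K_0e^{-c_0|z-z'|}$. If $\lambda\le\lambda_0(K_0,c_0)$, then for all $z_1\in\mathcal D$,*
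$$\sum_{k\ge1}\frac1{k!}\int_{\mathcal D^{k-1}}dz_2\cdots dz_k\;e^{\frac{c_0}2\max_i|z_i-z_1|}\,\big|\mathcal E^T_{\mathcal C}(\mathcal V_{z_1};\dots;\mathcal V_{z_k})\big|\le1 .$$

*Proof.* The two results above bound the truncated expectation by
$$(K_1\lambda)^k\sum_{\text{trees}}\ \prod_{ij\in\text{tree}}e^{-c_0|z_i-z_j|},$$
with $K_1$ independent of $k$. Half of the decay absorbs the weight, and the other half is integrable. There are at most $e^kk!$ trees, so the series is geometric. ∎

Define
$$f_g(z_1):=\sum_{k\ge1}\frac{(-1)^k}{k!}\int dz_2\cdots dz_k\;\mathcal E^T_{\mathcal C_g}(\mathcal V_{z_1};\dots;\mathcal V_{z_k}).$$
For small $\lambda$ this series converges by Lemma 6.1, and both sides of (6.1) equal $\exp\int f_g\,dz$.

### 6.2. Reality and locality

**Lemma 6.2.** *If $g$ is reduced, then $\int f_g(x,t)\,dt$ is real for every $x\in\Lambda$.*

*Proof.* Replace each $V_y$ by $\mu_yV_y$, with $\mu_y\in[-1,1]$. Then $\int f_g\,dz$ is a convergent power series in the $\mu_y$ that vanishes at the origin. Its exponential is positive, by (3.2) and (6.1). By continuity the series is real, and hence so are its coefficients.

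Applying $k^{-1}\mu_x\partial_{\mu_x}$ to its homogeneous part of degree $k$ gives the part of degree $k$ of $\int f_g(x,t)\,dt$. ∎

**Lemma 6.3.** *For $g,g',Y$ as in Proposition 3.4,*
$$|f_g(x,t)-f_{g'}(x,t)|\lesssim e^{-c(\operatorname{dist}(x,Y)+|t|)}.$$

*Proof.* Put $r:=\frac13\max(\operatorname{dist}(x,Y),|t|)$; we may assume that $r$ is large. Let $\mathcal D$ consist of the points within distance $r$ of $(x,t)$. By Lemma 6.1, restricting the integrations in $f_g(x,t)$ and $f_{g'}(x,t)$ to $\mathcal D$ causes an error $\lesssim e^{-cr}$.

For the fields that remain, the Gram vectors $w$ belonging to $g$ and $g'$ differ by $\lesssim e^{-cr}$ in norm, by (3.3) and (3.4). The vectors $v$ are the same for both. Taking the geometric mean with the off-diagonal decay, we also get
$$|(\mathcal C_g-\mathcal C_{g'})(z,z')|\lesssim e^{-cr}e^{-c|z-z'|}.$$
Hence $\mathcal C_{g'}+\xi(\mathcal C_g-\mathcal C_{g'})$ satisfies the hypotheses of Lemma 6.1 on $\mathcal D$ for all complex $|\xi|\le e^{cr}$, with constants independent of $r$. The restricted series is holomorphic in $\xi$ and bounded by one on this disc. By Schwarz's lemma, its values at $\xi=0$ and $\xi=1$ differ by at most $2e^{-cr}$. ∎

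*Proof of Theorem 2.2.* For each $x$, (2.1) provides a reduced configuration $g^x$ that agrees with $g_L$ within distance $c(L+|x|)$ of $x$. Lemmas 6.2 and 6.3 give
$$\Big|\operatorname{Im}\int f_{g_L}\,dz\Big|\le\sum_{x\in\Lambda}\int dt\,|f_{g_L}(x,t)-f_{g^x}(x,t)|\lesssim e^{-cL}.$$
By (6.1), this bounds $\Delta_L(\omega_{\beta,\Lambda})$.

Dividing (6.1) by the same identity for $g=1$ shows that
$$\frac{Z_L(\omega_{\beta,\Lambda})}{Z_L(\omega_0)}=\exp\int(f_{g_L}-f_1)\,dz .$$
By Lemma 6.3, the exponent is $O(L^2)$ uniformly in $\beta$ and $\Lambda$. So $Z_L(\omega_{\beta,\Lambda})$ stays away from zero for fixed $L$. Since $Z_L$ is weak-$*$ continuous, the estimate passes to limit points. ∎

## 7. The two families of probes – Proof of Proposition 2.4

For the probe (2.3) we have $\Gamma(g_L)=\Gamma_{AB}(\alpha)\Gamma_{BC}(\alpha')$. Each replica $j\ge1$ occurs in exactly one factor $\tau_j$. Contracting these replicas by Lemma 3.1 gives $Z_L(\omega)=\omega(\rho_{AB}^m\rho_{BC}^n)$.

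The four triples of this probe are
$$(1,\alpha,\alpha'),\qquad\alpha\,(1,\alpha^{-1},\alpha'),\qquad(1,\alpha,\alpha'^{-1})\,\alpha',\qquad\alpha\,(1,\alpha^{-1},\alpha'^{-1})\,\alpha' .$$
For each of them, the same contraction turns the left-hand side of (2.2) into $\langle\psi,\rho_2^m\rho_3^n\psi\rangle$, where $\rho_i$ is the reduced density matrix of $\psi$ on $\mathcal K_i$. The operators $\rho_2$ and $\rho_3$ commute and are non-negative, and $\psi$ lies in the support of both. The expectation is therefore strictly positive.

We turn to the probe (2.4). After multiplication on the left by a constant, its triples are
$$(1,N(1),N(\sigma)),\qquad(1,N(\sigma^{-1}),N(1)),\qquad(1,N(-1),N(-\sigma^{-1})),\qquad(1,N(-\sigma),N(-1)).$$
Since $N(s)=\operatorname{diag}(s,1)\,N(1)\operatorname{diag}(s,1)^{-1}$, each of them is conjugate to $(1,N(1),N(\sigma^{\pm1}))$.

Let $W$ be the second quantisation of $\sigma^{\pm1}$, acting on $\mathcal K_3$ in the first $r$ replicas. The operator in (2.2) is then
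$$W\,\Gamma_{\mathcal K_2\oplus\mathcal K_3}(N(1))\,W^* .$$
The matrix $N(1)$ is a product of $r$ disjoint signed transpositions. By Lemma 3.1, contracting the last $r$ replicas replaces the middle factor by the density matrix $\varrho$ of the first $r$ replicas on $\mathcal K_2\oplus\mathcal K_3$. Thus the left-hand side of (2.2) equals
$$\operatorname{tr}(\varrho W\varrho W^*)=\|\varrho^{1/2}W\varrho^{1/2}\|_2^2 .$$
This is non-zero, because $\operatorname{tr}(\varrho^{1/2}W\varrho^{1/2})=\operatorname{tr}\rho_3^r>0$ by (3.1). ∎
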